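\documentclass[12pt]{article}

\usepackage{algorithm,algorithmic}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{float}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1, #2}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rh}{\hat{r}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An Elementary Proof of Sub-Gaussian Rates\\ for Fast Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cherapanamjeri, Flammarion and Bartlett showed that a descent method driven by a semidefinite program estimates the mean of any distribution with finite covariance at the sub-Gaussian rate. We give a short, self-contained proof of their theorem, for the same algorithm and with the same constants. The probabilistic part consists of choosing a set of bucket means that maximizes a weighted determinant, and then applying Markov's inequality and a union bound. It needs no symmetrization, contraction, bounded differences, randomized rounding or duality.
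\end{abstract}

\section{Introduction}

Let $X_1, \dots, X_n$ be independent samples from a distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma$, about which nothing else is assumed. Given a failure probability $\delta$, we seek an estimator $\hat{\mu}$ and a small radius $r_\delta$ such that
\begin{equation*}
  \mathbb{P}\{\norm{\hat{\mu} - \mu} > r_\delta\} \leq \delta.
\end{equation*}
The benchmark is the radius of the sample mean on Gaussian data,
\begin{equation*}
  r_\delta = O\left(\sqrt{\frac{\Tr \Sigma}{n}} + \sqrt{\frac{\norm{\Sigma} \log 1/\delta}{n}}\right).
\end{equation*}
On heavy-tailed data, the radius of the sample mean can grow polynomially in $1/\delta$ \cite{Cat12}. The geometric median-of-means \cite{Min15} improves this to $O(\sqrt{\Tr \Sigma \log(1/\delta)/n})$. Lugosi and Mendelson \cite{LM19} attained the benchmark. They split the sample into $k \asymp \log 1/\delta$ buckets and showed that, in every direction, most of the bucket means $Z_1, \dots, Z_k$ are near $\mu$. Hopkins \cite{Hop20} attained it in polynomial time, and Cherapanamjeri, Flammarion and Bartlett \cite{CFB19} then gave the much faster descent method studied here. Their proof takes nine lemmas. It controls the value of a random semidefinite program by combining the bounded differences inequality, symmetrization, the Ledoux--Talagrand contraction principle and Nesterov's $\pi/2$ theorem.

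Later work produced faster algorithms \cite{DL22,LLVZ20} and simplified parts of the analysis. Depersin and Lecu\'e \cite{DL22} pass from the Lugosi--Mendelson lemma to a semidefinite version of it by Gaussian rounding. Hopkins, Kamath and Majid \cite{HKM22} read a descent direction off the semidefinite program without computing an eigenvector. The simplest treatments we know are those of Hopkins, Li and Zhang \cite{HLZ20} and Diakonikolas, Kane and Pensia \cite{DKP20}. They show that the bucket means have a small second moment matrix about $\mu$ once a few of them are removed or downweighted, so that algorithms from robust statistics apply. This fact is, however, deduced from the earlier machinery: bounded differences, symmetrization and contraction give the Lugosi--Mendelson lemma, Gaussian rounding lifts it to matrices, and duality produces the weights. Recently, Oliveira, Rico and Thompson \cite{ORT26} proved more general statements of this kind without the rounding step, using concentration of counting and truncated empirical processes.

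In this paper we prove that fact directly, in under a page (Lemma~\ref{lem:subset}). We keep the set $S$ of buckets that maximizes
\begin{equation*}
  2^{\abs{S}} \det\Big(I - \frac{1}{L}\sum_{i \in S} (Z_i - \mu)(Z_i - \mu)^\top\Big)
\end{equation*}
for a suitable scale $L$, subject to the matrix being positive definite. Comparing $S$ with the sets that differ from it in one element shows that $S$ is very unlikely to be small. To our knowledge this argument is new. The theorem of \cite{CFB19} then follows from three short deterministic lemmas, and no result from the literature above is used.

Several ingredients have precedents. Following a sum of rank-one matrices through quadratic forms in its resolvent comes from the barrier method of \cite{BSS12}, which was applied to random vectors in \cite{SV13}. Bounding such quadratic forms by maximizing a determinant is classical in optimal design \cite{KW60}, and our union bound is of the kind used for sample compression \cite{LW86}. The deterministic part keeps the three-step plan of \cite{CFB19}. It borrows the use of the seminorm $\norm{\cdot}_V$ and the bound on the top eigenvector of $V$ from \cite{CDG19,DL22}, where they serve a different program.

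Section~\ref{sec:main} states the theorem and Section~\ref{sec:warm} motivates the determinant. Section~\ref{sec:efficient} recalls the algorithm and gives the complete proof.

\section{Main result}
\label{sec:main}

We write $\norm{\cdot}$ for the Euclidean and operator norms. As in \cite{CFB19}, the number of buckets $k = 3200 \log 1/\delta$ is taken to be an integer dividing $n$, and semidefinite programs are solved exactly.

\begin{theorem}[{\cite[Theorem 1]{CFB19}}]
  \label{thm:main}
  Suppose $X_1, \dots, X_n \in \R^d$ are i.i.d.\ with mean $\mu$ and covariance $\Sigma$. Fix $\epsilon > 0$ and a nonnegative integer $T \geq 25 \log (\norm{\mu}/\epsilon)$. With probability at least $1 - \delta$, the output $x^*$ of Algorithm~\ref{alg:main} satisfies
  \begin{equation*}
    \norm{x^* - \mu} \leq \max\left(\epsilon,\ 480000\left(\sqrt{\frac{\Tr \Sigma}{n}} + \sqrt{\frac{\norm{\Sigma} \log 1/\delta}{n}}\right)\right).
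  \end{equation*}
\end{theorem}

\noindent Some comments on the relation to the original statement:
\begin{itemize}
  \item Algorithm~\ref{alg:main} is Algorithm~1 of \cite{CFB19}, with their Algorithms~4 and~5 as subroutines and their stepsize $1/20$. The running time, which they bound by $O(n^4 + n^2 d)$, is therefore unchanged.
  \item The original statement takes $T = 1000 \log (\norm{\mu}/\epsilon)$, which the condition above covers.
  \item The algorithm returns the iterate with the smallest estimated distance, whereas a contraction argument controls the last iterate. We show that the two coincide unless the statistical accuracy has already been reached. This is why we track a few constants to three decimals.
\end{itemize}

\section{Warm-up}
\label{sec:warm}

This section is motivation only and is not used in the proof.

Let $Y_1, \dots, Y_k$ be independent with second moment matrix $\Lambda$. We want a set $S$ containing most indices for which $\sum_{i \in S} Y_i Y_i^\top$ has norm $O(\Tr \Lambda + k \norm{\Lambda})$. In one dimension it suffices to discard the points with $\norm{Y_i}^2 > C \Tr \Lambda$. By Markov's inequality and independence, any $m$ given points are all discarded with probability at most $C^{-m}$, and a union bound finishes the argument. In higher dimensions the same reasoning gives only $O(k \Tr \Lambda)$, because a test on lengths does not detect points that pile up along one direction.

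The argument leaves some freedom, however. Since the union bound fixes $S$ in advance, the test that rejects the points outside $S$ may depend on the points inside $S$. Rescale so that the goal is $M_S \coloneqq I - \sum_{i \in S} Y_i Y_i^\top \succ 0$. The natural test statistic is then $y^\top M_S^{-1} y$, which is below $1$ exactly when there is room to add $y$. For Markov's inequality to be useful, $M_S^{-1}$ must not be too large. So we let each point earn a factor of $2$ for joining $S$, and charge it the factor by which it shrinks $\det M_S$.

\section{Efficient Mean Estimation}
\label{sec:efficient}

\subsection{The Semidefinite Program}

Fix the bucket means $Z_1, \dots, Z_k$, a point $x \in \R^d$ and a radius $r \geq 0$. The program of \cite{CFB19} relaxes the search for a unit vector $v$ along which many $Z_i$ lie at least $r$ beyond $x$. Its variable is a symmetric matrix $X$ whose rows and columns are labelled $1, b_1, \dots, b_k, v_1, \dots, v_d$. Write $V$ for the $d \times d$ block labelled by the $v_j$, and $v_{b_i} = (X_{b_i, v_1}, \dots, X_{b_i, v_d})$. The program $MT(x, r)$ is
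\begin{equation}
  \begin{gathered}
    \max \sum_{i = 1}^k X_{1, b_i} \quad \text{subject to} \quad X \succeq 0, \quad X_{1,1} = 1, \quad \Tr V = 1, \\
    X_{1, b_i} = X_{b_i, b_i} \quad \text{and} \quad \inp{v_{b_i}}{Z_i - x} \geq r X_{b_i, b_i} \quad \text{for all } i \in [k].
  \end{gathered}
  \tag{\textbf{MT}}
\end{equation}

\subsection{Algorithm}

The algorithm computes two quantities at each point $x$ that it visits.
\begin{enumerate}
  \item The \emph{distance estimate} $\rh(x)$ is the largest $r \geq 0$ for which $MT(x, r)$ has value at least $0.9k$.\footnote{The value at $r = 0$ is $k$, and the largest such $r$ exists by compactness.}
  \item The \emph{gradient estimate} $g(x)$ is obtained from the block $V = V(x)$ of any optimal solution of $MT(x, \rh(x))$. Let $u$ be a top unit eigenvector of $V$. Then $g(x) = u$ if $\inp{Z_i - x}{u} \geq 0$ for at least $0.9k$ indices, and $g(x) = -u$ otherwise.
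\end{enumerate}

\begin{algorithm}[H]
  \caption{Mean Estimation \cite{CFB19}}
  \label{alg:main}
  \begin{algorithmic}[1]
    \STATE \textbf{Input}: samples $X_1, \dots, X_n$, failure probability $\delta$, iteration count $T$
    \STATE Divide the samples into $k = 3200 \log 1/\delta$ equal buckets, with means $Z_1, \dots, Z_k$
    \STATE $x_0 \leftarrow 0$
    \STATE $x_{t+1} \leftarrow x_t + \frac{1}{20} \rh(x_t)\, g(x_t)$ for $t = 0, \dots, T - 1$
    \STATE \textbf{Return}: the first $x^* \in \{x_0, \dots, x_T\}$ at which $\rh$ is smallest
  \end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We analyze the distance estimate, the gradient estimate and the descent step under one deterministic assumption, with a parameter $\rho \geq 0$. We then show that the assumption holds with high probability when $\rho$ is of the order of the sub-Gaussian rate.

\begin{assumption}
  \label{as:main}
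  There is a set $S \subseteq [k]$ with $\abs{S} \geq 0.98k$ such that
  \begin{equation*}
    \frac{1}{\abs{S}} \sum_{i \in S} (Z_i - \mu)(Z_i - \mu)^\top \preceq \rho^2 I.
  \end{equation*}
\end{assumption}

\noindent By Chebyshev's inequality on $S$, the assumption implies that for every unit vector $u$,
\begin{equation}
  \label{eq:cheb}
  \abs[\big]{\{i : \abs{\inp{Z_i - \mu}{u}} \leq 10\rho\}} \geq 0.99 \abs{S} \geq 0.97k.
\end{equation}
For $V \succeq 0$ of trace one, let $\norm{z}_V = (z^\top V z)^{1/2}$. This is a seminorm, and $\norm{z}_V \leq \norm{z}$.

\subsubsection{Distance Estimation Step}

\begin{lemma}
  \label{lem:dist}
  Under Assumption~\ref{as:main}, every $x \in \R^d$ satisfies, with $r = \rh(x)$ and $V = V(x)$,
  \begin{equation*}
    0.947\, r - \rho \;\leq\; \norm{\mu - x}_V \;\leq\; \norm{\mu - x} \;\leq\; 0.964\, r + 10\rho.
  \end{equation*}
\end{lemma}

\begin{proof}
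  For the first inequality, let $X$ be the solution that defines $V$, and put $\beta_i = X_{b_i, b_i} = X_{1, b_i}$. The Cauchy--Schwarz inequality for the positive semidefinite form $X$ gives
  \begin{equation*}
    \beta_i^2 \leq \beta_i \qquad \text{and} \qquad \beta_i r \leq \inp{v_{b_i}}{Z_i - x} \leq \sqrt{\beta_i}\, \norm{Z_i - x}_V.
  \end{equation*}
  Thus $\beta_i \leq 1$ and $\beta_i r^2 \leq \norm{Z_i - x}_V^2$. As $\sum_{i=1}^k (1 - \beta_i) \leq 0.1k$, the average of $\beta_i$ over $S$ is at least $1 - 0.1/0.98 \geq 0.947^2$. Averaging over $S$ and using the triangle inequality,
  \begin{equation*}
    0.947\, r \leq \Big(\frac{1}{\abs{S}} \sum_{i \in S} \norm{Z_i - x}_V^2\Big)^{1/2} \leq \norm{\mu - x}_V + \Big(\frac{1}{\abs{S}} \sum_{i \in S} \norm{Z_i - \mu}_V^2\Big)^{1/2}.
  \end{equation*}
  By Assumption~\ref{as:main}, the last term is at most $(\rho^2 \Tr V)^{1/2} = \rho$.

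  For the last inequality we may assume $\norm{\mu - x} > 10\rho$. Let $u$ be the unit vector along $\mu - x$, let $G$ be the set of indices in \eqref{eq:cheb}, and let $c = 0.964$. Define
  \begin{equation*}
    w = (c,\ c \mathbf{1}_G,\ u) \in \R^{1 + k + d}, \qquad X' = w w^\top + (1 - c^2)\, e_1 e_1^\top.
  \end{equation*}
  For $i \in G$, this matrix has $X'_{1, b_i} = X'_{b_i, b_i} = c^2$ and $v_{b_i} = cu$, and we have $\inp{u}{Z_i - x} \geq \norm{\mu - x} - 10\rho$. For $i \notin G$, its row $b_i$ is zero. So $X'$ is feasible at radius $(\norm{\mu - x} - 10\rho)/c$, with value $c^2 \abs{G} \geq 0.9k$. This radius is therefore at most $r$.
\end{proof}

In particular, substituting $\rho < r/500$ and squaring, we have
\begin{equation}
  \label{eq:far}
  0.89\, r^2 \leq \norm{\mu - x}_V^2 \leq \norm{\mu - x}^2 \leq 0.97\, r^2 \qquad \text{whenever } r = \rh(x) > 500\rho.
\end{equation}

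\subsubsection{Gradient Estimation Step}

\begin{lemma}
  \label{lem:grad}
  Under Assumption~\ref{as:main}, if $r = \rh(x) > 500\rho$, then $\inp{g(x)}{\mu - x} \geq 0.9\, r$.
\end{lemma}

\begin{proof}
  Let $u$ be the top eigenvector of $V = V(x)$ chosen by the algorithm. Since $\Tr V = 1$, the top eigenvalue is at most $1$ and the others are at most $1/2$, so $2V \preceq I + u u^\top$. By \eqref{eq:far},
  \begin{equation*}
    \inp{u}{\mu - x}^2 \geq 2 \norm{\mu - x}_V^2 - \norm{\mu - x}^2 \geq 0.81\, r^2.
  \end{equation*}
  Hence $\abs{\inp{u}{\mu - x}} \geq 0.9\, r > 10\rho$. By \eqref{eq:cheb}, at least $0.97k$ of the numbers $\inp{Z_i - x}{u}$ are nonzero and have the sign of $\inp{\mu - x}{u}$. The algorithm therefore picks the correct one of $\pm u$.
\end{proof}

\subsubsection{Gradient Descent Step}

\begin{lemma}
  \label{lem:descent}
  Under Assumption~\ref{as:main}, the output of Algorithm~\ref{alg:main} satisfies
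  \begin{equation*}
    \norm{x^* - \mu} \leq \max\big(e^{-T/25} \norm{\mu},\ 492\rho\big).
  \end{equation*}
\end{lemma}

\begin{proof}
  If $\rh(x^*) \leq 500\rho$, then Lemma~\ref{lem:dist} gives $\norm{x^* - \mu} \leq 492\rho$. Otherwise $r_t \coloneqq \rh(x_t) > 500\rho$ for every $t \leq T$, so \eqref{eq:far} and Lemma~\ref{lem:grad} apply to all the iterates. With $D_t = \norm{x_t - \mu}$, we get for $t < T$
  \begin{equation*}
    D_{t+1}^2 = D_t^2 - \frac{r_t}{10} \inp{g(x_t)}{\mu - x_t} + \frac{r_t^2}{400} \leq D_t^2 - 0.0875\, r_t^2.
  \end{equation*}
  Together with \eqref{eq:far}, this has two consequences. First, $0.89\, r_{t+1}^2 \leq D_{t+1}^2 \leq 0.8825\, r_t^2$, so the $r_t$ strictly decrease and $x^* = x_T$. Second, $r_t \geq D_t$, so $D_{t+1}^2 \leq (1 - 0.0875) D_t^2 \leq e^{-2/25} D_t^2$. Since $D_0 = \norm{\mu}$, the claim follows.
\end{proof}

\subsubsection{Concentration Step}

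It remains to establish Assumption~\ref{as:main}. Up to constants, the next statement is known from \cite{DKP20,HLZ20}. Our contribution is its proof.

\begin{lemma}
  \label{lem:subset}
  Let $Y_1, \dots, Y_k \in \R^d$ be independent with $\E\, Y_i Y_i^\top = \Lambda$, and let $L = 280 (\Tr \Lambda + k \norm{\Lambda})$. With probability at least $1 - e^{-k/2000}$, there is a set $S \subseteq [k]$ such that
  \begin{equation*}
    \abs{S} \geq 0.98k \qquad \text{and} \qquad \sum_{i \in S} Y_i Y_i^\top \preceq L I.
  \end{equation*}
\end{lemma}

\begin{proof}
  The case $\Lambda = 0$ is trivial, so we may rescale to have $L = 1$. For $S \subseteq [k]$, let $M_S = I - \sum_{i \in S} Y_i Y_i^\top$, and when $M_S \succ 0$ write $q_i = Y_i^\top M_S^{-1} Y_i$. Call $S$ \emph{balanced} if
  \begin{equation*}
    \text{(a)}\ \ M_S \succ 0 \text{ and } q_i \leq 1 \text{ for all } i \in S, \qquad\qquad \text{(b)}\ \ q_j \geq 1/2 \text{ for all } j \notin S.
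  \end{equation*}
  It suffices to find a balanced set of size at least $0.98k$.

  \medskip\noindent\emph{A balanced set always exists.} Among the sets with $M_S \succ 0$, which include the empty set, take one that maximizes $2^{\abs{S}} \det M_S$. The matrix $M_S^{-1/2} (M_S \pm Y_i Y_i^\top) M_S^{-1/2}$ has eigenvalues $1 \pm q_i, 1, \dots, 1$. So removing $i \in S$ preserves positive definiteness and multiplies the objective by $(1 + q_i)/2$, which forces $q_i \leq 1$. If some $j \notin S$ had $q_j < 1/2$, adding it would preserve positive definiteness and multiply the objective by $2(1 - q_j) > 1$, which is impossible.

  \medskip\noindent\emph{Small sets are unlikely to be balanced.} Fix a deterministic set $S$ and condition on $(Y_i)_{i \in S}$. This determines $M_S$ and whether (a) holds. Suppose it does. Then $M_S^{-1} - I \succeq 0$, and
  \begin{equation*}
    \Tr (M_S^{-1} - I) = \Tr \big(M_S^{-1} (I - M_S)\big) = \sum_{i \in S} q_i \leq k.
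  \end{equation*}
  The $q_j$ with $j \notin S$ are conditionally independent and nonnegative, with conditional mean
  \begin{equation*}
    \Tr (\Lambda M_S^{-1}) = \Tr \Lambda + \Tr \big(\Lambda (M_S^{-1} - I)\big) \leq \Tr \Lambda + k \norm{\Lambda} = \frac{1}{280}.
  \end{equation*}
  By Markov's inequality, each of them reaches $1/2$ with probability at most $1/140$. Hence $S$ is balanced with probability at most $140^{-(k - \abs{S})}$.

  By a union bound, the probability that some set of size less than $0.98k$ is balanced is at most
  \begin{equation*}
    \sum_{m > 0.02k} \binom{k}{m} 140^{-m} \leq e^{-0.02k} \Big(1 + \frac{e}{140}\Big)^k \leq e^{-k/2000},
  \end{equation*}
  where we used $1 \leq e^{m - 0.02k}$ and then $e/140 < 0.0195$. Outside this event, the balanced set found above has size at least $0.98k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Lemma~\ref{lem:subset} to $Y_i = Z_i - \mu$, for which $\Lambda = k\Sigma/n$. Since $280/0.98 \leq 17^2$, Assumption~\ref{as:main} holds for
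  \begin{equation*}
    \rho = 17 \sqrt{\frac{\Tr \Sigma + k \norm{\Sigma}}{n}}
  \end{equation*}
  with probability at least $1 - e^{-k/2000} \geq 1 - \delta$. Lemma~\ref{lem:descent} now gives the stated bound, because $e^{-T/25} \norm{\mu} \leq \epsilon$ and $492 \cdot 17 \cdot \sqrt{3200} < 480000$.
\end{proof}

\section{Conclusion}

We have derived the guarantee of \cite{CFB19} from linear algebra, Markov's inequality and a union bound. The two terms of the sub-Gaussian rate come from the two terms of the decomposition $M_S^{-1} = I + (M_S^{-1} - I)$. Lemma~\ref{lem:subset} makes no reference to the algorithm, so, with its constants adjusted, it can also replace the probabilistic and duality arguments behind the median-of-means estimators of \cite{HLZ20,DKP20}. It would be interesting to know whether a similar extremal choice yields the sharper stability bounds that \cite{ORT26} obtain under higher moments.

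\begin{thebibliography}{LLVZ20}

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6), 2012.

\bibitem[Cat12]{Cat12}
O.~Catoni.
Challenging the empirical mean and empirical variance: a deviation study.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 48(4), 2012.

\bibitem[CDG19]{CDG19}
Y.~Cheng, I.~Diakonikolas, and R.~Ge.
High-dimensional robust mean estimation in nearly-linear time.
In \emph{SODA}, 2019.

\bibitem[CFB19]{CFB19}
Y.~Cherapanamjeri, N.~Flammarion, and P.~L. Bartlett.
Fast mean estimation with sub-Gaussian rates.
In \emph{COLT}, 2019. arXiv:1902.01998.

\bibitem[DKP20]{DKP20}
I.~Diakonikolas, D.~M. Kane, and A.~Pensia.
Outlier robust mean estimation with subgaussian rates via stability.
In \emph{NeurIPS}, 2020. arXiv:2007.15618.

\bibitem[DL22]{DL22}
J.~Depersin and G.~Lecu\'e.
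Robust sub-Gaussian estimation of a mean vector in nearly linear time.
\emph{Annals of Statistics}, 50(1), 2022. arXiv:1906.03058.

\bibitem[HKM22]{HKM22}
S.~B. Hopkins, G.~Kamath, and M.~Majid.
Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism.
In \emph{STOC}, 2022.

\bibitem[HLZ20]{HLZ20}
S.~B. Hopkins, J.~Li, and F.~Zhang.
Robust and heavy-tailed mean estimation made simple, via regret minimization.
In \emph{NeurIPS}, 2020. arXiv:2007.15839.

\bibitem[Hop20]{Hop20}
S.~B. Hopkins.
Mean estimation with sub-Gaussian rates in polynomial time.
\emph{Annals of Statistics}, 48(2), 2020. arXiv:1809.07425.

\bibitem[KW60]{KW60}
J.~Kiefer and J.~Wolfowitz.
The equivalence of two extremum problems.
\emph{Canadian Journal of Mathematics}, 12, 1960.

\bibitem[LLVZ20]{LLVZ20}
Z.~Lei, K.~Luh, P.~Venkat, and F.~Zhang.
A fast spectral algorithm for mean estimation with sub-Gaussian rates.
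In \emph{COLT}, 2020. arXiv:1908.04468.

\bibitem[LM19]{LM19}
G.~Lugosi and S.~Mendelson.
Sub-Gaussian estimators of the mean of a random vector.
\emph{Annals of Statistics}, 47(2), 2019. arXiv:1702.00482.

\bibitem[LW86]{LW86}
N.~Littlestone and M.~K. Warmuth.
Relating data compression and learnability.
Technical report, University of California, Santa Cruz, 1986.

\bibitem[Min15]{Min15}
S.~Minsker.
Geometric median and robust estimation in Banach spaces.
\emph{Bernoulli}, 21(4), 2015.

\bibitem[ORT26]{ORT26}
R.~I. Oliveira, Z.~F. Rico, and P.~Thompson.
The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting.
arXiv:2611.14966, 2026.

\bibitem[SV13]{SV13}
N.~Srivastava and R.~Vershynin.
Covariance estimation for distributions with $2 + \varepsilon$ moments.
\emph{Annals of Probability}, 41(5), 2013. arXiv:1106.2775.

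\end{thebibliography}

\end{document}
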